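\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{An asymptotic solution of Yuster's Conjecture\\ on transitive triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yuster conjectured in 2004 that every tournament on $n$ vertices contains $\lceil n(n-3)/6\rceil$ arc-disjoint transitive triples. We prove this asymptotically: there are always $n^2/6-O(n^{7/4}\log^3 n)$ such triples. We also prove the fractional relaxation with no error term. Every tournament on $n$ vertices has a fractional packing of transitive triples of weight at least $n(n-3)/6$, and this is the optimum only for balanced blow-ups of the directed triangle.
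\end{abstract}

\noindent{\bf Keywords:} \texttt{Yuster's Conjecture, tournaments, transitive triples, fractional packings}

\section{Introduction}

All tournaments in this paper are finite. Three distinct vertices of a tournament form a \emph{cyclic triple} if they induce a directed cycle, and a \emph{transitive triple} otherwise. We write $\nu(T)$ for the largest number of pairwise arc-disjoint transitive triples in $T$.

Packing triangles is one of the oldest topics in design theory. By Kirkman's theorem, $K_n$ decomposes into triangles whenever $n\equiv1,3\pmod 6$, so every complete graph has $(1/6-o(1))n^2$ edge-disjoint triangles. Once the edges are oriented, the two kinds of triple behave very differently. A tournament may have no cyclic triple, but at least a $3/4-o(1)$ proportion of its triples are transitive. A randomly placed triangle packing therefore gives $\nu(T)\ge(1/8-o(1))n^2$. The question is whether a better placement can avoid the cyclic triples at almost no cost.

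Let $f(n)$ be the minimum of $\nu(T)$ over all tournaments $T$ on $n$ vertices. Yuster proposed an exact value.

\begin{conjecture}[Yuster's Conjecture~\cite{yuster}]\label{conj:yuster}
For every $n\ge3$,
$$
f(n)=\left\lceil\frac{n(n-1)}6-\frac n3\right\rceil=\left\lceil\frac{n(n-3)}6\right\rceil .
$$
\end{conjecture}

The upper bound comes from a blow-up of the directed triangle with three nearly equal parts; see Lemma~\ref{lem:construction}.

Yuster~\cite{yuster} verified the conjecture for $n\le8$ and proved $f(n)\ge(0.13-o(1))n^2$. Kabiya and Yuster~\cite{kabiya} used fractional packings to improve this to $f(n)\ge(41/300-o(1))n^2$. Their constant, about $0.1367$, is the best one known to us.

Fractional packings are relevant because of the Haxell--R\"odl Theorem~\cite{haxell} and its directed version by Nutov and Yuster~\cite{nutov}: the integer and fractional packing numbers differ by $o(n^2)$. The same route was taken for monochromatic triangles in two-coloured complete graphs by Keevash and Sudakov~\cite{keevash}, and by Gruslys and Letzter~\cite{gruslys}, who found the correct constant for that problem with computer assistance.

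\medskip
We show that the constant $1/6$ in Conjecture~\ref{conj:yuster} is correct, with a polynomial saving in the error term.

\begin{theorem}\label{thm:main}
There are absolute constants $C$ and $K$ such that every tournament $T$ on $n\ge K$ vertices satisfies
$$
\nu(T)\ge\frac{n^2}6-Cn^{7/4}\log^3n .
$$
\end{theorem}

Hence $f(n)/n^2\to1/6$, and all but $O(n^{7/4}\log^3n)$ arcs of any tournament can be partitioned into transitive triples. For the fractional packing number $\nu^\ast(T)$, defined in Section~\ref{subsec:fractional}, we prove the conjectured inequality for every $n$.

\begin{theorem}\label{thm:fractional}
Every tournament $T$ on $n\ge3$ vertices satisfies $\nu^\ast(T)\ge n(n-3)/6$. Equality holds if and only if $T$ is a cyclic blow-up with three parts of equal size.
\end{theorem}

The exact integer statement of Conjecture~\ref{conj:yuster} is not proved here.

Our plan resembles that of the asymptotic solution of the Bermond--Thomassen Conjecture by Bang-Jensen, Wang and Wang~\cite{bww}. They first prove a sharp fractional bound, excluding a minimum counterexample to the dual problem by a weighted average over root vertices. They then apply this bound inside random parts of the digraph to obtain a well-spread distribution on cycles, and finally pass to an integer packing.

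Our proof has three similar steps, with different tools. We choose the minimum counterexample by optimizing vertex weights, in the manner of Motzkin and Straus~\cite{motzkin}, and we average over the third vertex of the triples containing a fixed arc. The main new point is that the resulting inequalities add up to a statement that a sum of non-negative terms vanishes (Lemma~\ref{lem:vanishing}). The last step uses a theorem of Molloy and Reed~\cite{molloy}.

\bigskip
\textbf{Outline.} Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:preliminaries} collects the linear programs, the standard tools and the extremal construction. In Section~\ref{sec:minimum} we study a minimum counterexample to an inequality for quadratic forms (Proposition~\ref{prop:copositive}). In Section~\ref{sec:packings} we deduce Theorem~\ref{thm:fractional}, construct a fractional packing with small weights (Lemma~\ref{lem:spread}), and round it (Lemma~\ref{lem:rounding}). Section~\ref{sec:mainproof} completes the proof of Theorem~\ref{thm:main}.

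\section{Notation}\label{sec:notation}

Logarithms have base $e$, and $a^+=\max\{a,0\}$ for a real number $a$. We write $\mathbf 1$ for the all-ones vector. A \emph{probability vector} has non-negative entries with sum one.

Let $T=(V,E)$ be a tournament. An arc from $u$ to $v$ is written $uv$ or $u\to v$. For disjoint sets $X,Y\subseteq V$, the notation $X\to Y$ means that every vertex of $X$ sends an arc to every vertex of $Y$. The subtournament induced by $X$ is $T[X]$, and $\mathcal T(T)$ is the set of transitive triples of $T$. For an arc $uv$, put
$$
C(uv)=\{w\in V:\ v\to w\text{ and }w\to u\}.
$$
These are the vertices that complete $uv$ to a cyclic triple. In particular, $u,v\notin C(uv)$. We call $T$ a \emph{cyclic blow-up} if $V$ has a partition into parts $V_1,V_2,V_3$ with $V_1\to V_2\to V_3\to V_1$. Arcs inside the parts are unrestricted.

For a real matrix $M$ indexed by $V$ and vertices $u,v,w$, not necessarily distinct, we write
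$$
M(u,v,w)=M_{uv}+M_{vw}+M_{wu}.
$$
If $M$ is skew-symmetric, then $M(u,v,w)^2$ depends only on the set $\{u,v,w\}$, and it is zero unless the three vertices are distinct.

A hypergraph is \emph{linear} if any two of its edges share at most one vertex. A \emph{matching} is a set of pairwise disjoint edges.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Fractional packings of transitive triples}\label{subsec:fractional}

A \emph{fractional packing} in $T$ is a function $\omega:\mathcal T(T)\to\mathbb R_{\ge0}$ such that, for every arc, the triples containing that arc have total weight at most one. Its \emph{weight} is $\sum_t\omega(t)$, and $\nu^\ast(T)$ is the maximum weight of a fractional packing. Clearly $\nu(T)\le\nu^\ast(T)$.

A \emph{fractional cover} is a function $y:E\to\mathbb R_{\ge0}$ under which the three arcs of every transitive triple have total weight at least one. Linear programming duality~\cite[Chapter~7]{schrijver} gives
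\begin{equation}\label{eq:duality}
\nu^\ast(T)=\min\Bigl\{\sum_{e\in E}y(e):\ y\text{ is a fractional cover}\Bigr\},
\end{equation}
and both optima are attained.

\subsection{Standard estimates}

We need a concentration inequality, a colouring theorem and an identity.

\begin{lemma}[Chernoff bounds]\label{lem:chernoff}
Let $X$ be a sum of independent $\{0,1\}$-valued random variables, let $\mu>0$, and let $0<\varepsilon\le1$.
\begin{enumerate}
\item[\textup{(i)}] If $\mathbb E[X]\le\mu$, then $\mathbb P[X\ge(1+\varepsilon)\mu]\le e^{-\varepsilon^2\mu/3}$.
\item[\textup{(ii)}] If $\mathbb E[X]\ge\mu$, then $\mathbb P[X\le(1-\varepsilon)\mu]\le e^{-\varepsilon^2\mu/2}$.
\end{enumerate}
\end{lemma}

\begin{theorem}[Molloy and Reed~\cite{molloy}]\label{thm:molloy}
There are absolute constants $c$ and $\Delta_0$ such that the following holds for all $\Delta\ge\Delta_0$. The edges of every linear $3$-uniform hypergraph with maximum degree at most $\Delta$ can be partitioned into at most $\Delta+c\Delta^{2/3}\log^4\Delta$ matchings.
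\end{theorem}

The next identity is a weighted form of the Hodge decomposition on a complete graph; see, for example,~\cite{jiang}. We include its short proof.

\begin{lemma}\label{lem:hodge}
Let $F$ be a skew-symmetric matrix and $x$ a probability vector, both indexed by $V$. Then
$$
\sum_{\{u,v,w\}}x_ux_vx_w\,F(u,v,w)^2
=\sum_{\{u,v\}}x_ux_vF_{uv}^2-\sum_{v}x_v(Fx)_v^2 ,
$$
where the first two sums run over the $3$-element and the $2$-element subsets of $V$.
\end{lemma}

\begin{proof}
Draw $u,v,w$ independently with distribution $x$. Expanding the square and using cyclic symmetry,
$$
\mathbb E[F(u,v,w)^2]=3\,\mathbb E[F_{uv}^2]+6\,\mathbb E[F_{uv}F_{vw}].
$$
The left-hand side is six times the sum over $3$-element sets, and $\mathbb E[F_{uv}^2]$ is twice the sum over $2$-element sets. Given $v$, the variables $F_{uv}$ and $F_{vw}$ are independent, with means $-(Fx)_v$ and $(Fx)_v$. Thus $\mathbb E[F_{uv}F_{vw}]=-\sum_vx_v(Fx)_v^2$. Dividing by six gives the identity.
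\end{proof}

\subsection{The extremal construction}

The following example is due to Yuster~\cite{yuster}.

\begin{lemma}\label{lem:construction}
If $T$ is a cyclic blow-up on $n$ vertices whose parts differ in size by at most one, then $\nu^\ast(T)\le\lceil n(n-3)/6\rceil$.
\end{lemma}

\begin{proof}
A triple meeting all three parts is cyclic, so every transitive triple has an arc inside a part. The indicator function of these arcs is therefore a fractional cover. Its weight is $\sum_i\binom{|V_i|}2$. This integer equals $n(n-3)/6$ when $3\mid n$, and $n(n-3)/6+1/3$ otherwise. Now apply~\eqref{eq:duality}.
\end{proof}

\section{The structure of a minimum counterexample}\label{sec:minimum}

Let $T=(V,E)$ be a tournament. Call a real symmetric matrix $Z$ indexed by $V$ \emph{admissible} if
$$
Z(u,v,w)\ge0
$$
for all vertices $u,v,w$ that do not form a cyclic triple. Repeated vertices are allowed here. In particular, the diagonal entries of an admissible matrix are non-negative. The restriction of $Z$ to a set $U\subseteq V$ is admissible for $T[U]$.

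Our aim is to prove that $x^{\mathsf T}Zx\ge0$ for every admissible $Z$ and every non-negative vector $x$. We first record that a minimizing vector makes the weighted row sums equal. This is the weight-shifting argument of Motzkin and Straus~\cite{motzkin}.

\begin{lemma}\label{lem:rows}
Let $Z$ be symmetric, and suppose that $x$ minimizes $x^{\mathsf T}Zx$ over all probability vectors. Then $(Zx)_u=x^{\mathsf T}Zx$ whenever $x_u>0$.
\end{lemma}

\begin{proof}
Let $u$ and $v$ be distinct vertices of positive weight. Moving weight $\varepsilon$ from $u$ to $v$ changes the quadratic form by $2\varepsilon\bigl((Zx)_v-(Z x)_u\bigr)+O(\varepsilon^2)$. Small values of $\varepsilon$ of either sign are allowed, so $(Zx)_u=(Zx)_v$. Hence $Zx$ is constant on the support of $x$. Averaging with the weights $x_u$ shows that the constant is $x^{\mathsf T}Zx$.
\end{proof}

An arc $uv$ is \emph{negative} if $Z_{uv}<0$. We encode the negative arcs by the skew-symmetric matrix $F$ with zero diagonal and
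\begin{equation}\label{eq:F}
F_{uv}=-F_{vu}=(-Z_{uv})^+\qquad\text{for every arc }uv .
\end{equation}
Then $Z_{uv}=Z_{uv}^+-F_{uv}$ for every arc $uv$. Only part (i) of the next lemma is needed for the lower bound in Theorem~\ref{thm:fractional}. The other parts determine when equality holds.

\begin{lemma}\label{lem:vanishing}
Let $Z$ be admissible, and let $x$ be a probability vector with positive entries such that $Zx=-\lambda\mathbf 1$ for some $\lambda\ge0$. Suppose that there is a negative arc. Then the following statements hold.
\begin{enumerate}
\item[\textup{(i)}] $\lambda=0$.
\item[\textup{(ii)}] If $uv$ is negative, then $Z(u,v,w)=0$ for every $w\notin C(uv)$, and $Z_{vw},Z_{wu}\le0$ for every $w\in C(uv)$.
\item[\textup{(iii)}] $F(u,v,w)=0$ for every transitive triple $\{u,v,w\}$.
\item[\textup{(iv)}] $Fx=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a negative arc $uv$. Averaging over all vertices $w$, including $u$ and $v$, gives
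\begin{equation}\label{eq:average}
\sum_{w}x_wZ(u,v,w)=Z_{uv}+(Zx)_u+(Zx)_v=-F_{uv}-2\lambda .
\end{equation}
If $w\notin C(uv)$, then $Z(u,v,w)\ge0$ by admissibility. If $w\in C(uv)$, then $uv$, $vw$ and $wu$ are all arcs, so
$$
Z(u,v,w)=Z_{vw}^++Z_{wu}^+-F(u,v,w).
$$
Define
$$
s(uv)=\sum_{w\notin C(uv)}x_wZ(u,v,w)+\sum_{w\in C(uv)}x_w\bigl(Z_{vw}^++Z_{wu}^+\bigr).
$$
Every term of $s(uv)$ is non-negative, and~\eqref{eq:average} becomes
\begin{equation}\label{eq:arc}
F_{uv}+2\lambda+s(uv)=\sum_{w\in C(uv)}x_wF(u,v,w).
\end{equation}

Multiply~\eqref{eq:arc} by $x_ux_vF_{uv}$ and sum over the negative arcs. On the right-hand side we may sum over all arcs, since $F$ vanishes on the others. A cyclic triple with arcs $uv,vw,wu$ then contributes
$$
x_ux_vx_w\,(F_{uv}+F_{vw}+F_{wu})\,F(u,v,w)=x_ux_vx_w\,F(u,v,w)^2 .
$$
Consequently,
$$
\sum_{\{u,v\}}x_ux_vF_{uv}^2
+\sum_{uv\text{ negative}}x_ux_vF_{uv}\bigl(2\lambda+s(uv)\bigr)
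=\sum_{\{u,v,w\}\text{ cyclic}}x_ux_vx_w\,F(u,v,w)^2 .
$$
Use Lemma~\ref{lem:hodge} to rewrite the first sum. The cyclic triples cancel, and we are left with
\begin{multline*}
\sum_{uv\text{ negative}}x_ux_vF_{uv}\bigl(2\lambda+s(uv)\bigr)\\
+\sum_{\{u,v,w\}\in\mathcal T(T)}x_ux_vx_w\,F(u,v,w)^2
+\sum_vx_v(Fx)_v^2=0 .
\end{multline*}
All terms are non-negative, so each of them is zero. The entries of $x$ are positive, and $F_{uv}>0$ on negative arcs. Hence the first sum gives $\lambda=0$ and $s(uv)=0$ for every negative arc $uv$, which proves (i) and (ii). The second and third sums give (iii) and (iv).
\end{proof}

\begin{proposition}\label{prop:copositive}
If $Z$ is admissible, then $x^{\mathsf T}Zx\ge0$ for every non-negative vector $x$.
\end{proposition}

\begin{proof}
Suppose not. By scaling and compactness, some probability vector $x$ minimizes the form, with value $-\lambda<0$. Replace $T$ and $Z$ by their restrictions to the support of $x$. Then $x$ has positive entries, and $Zx=-\lambda\mathbf 1$ by Lemma~\ref{lem:rows}. The diagonal of $Z$ is non-negative and $x^{\mathsf T}Zx<0$, so there is a negative arc. Lemma~\ref{lem:vanishing}(i) now gives $\lambda=0$, a contradiction.
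\end{proof}

\section{From fractional packings to integer packings}\label{sec:packings}

We begin by turning a fractional cover into an admissible matrix. The diagonal entries of this matrix account for the term $n/3$ in Conjecture~\ref{conj:yuster}.

\begin{proof}[Proof of Theorem~\ref{thm:fractional}]
By~\eqref{eq:duality}, there is a fractional cover $y$ of weight $\nu^\ast(T)$. Define
$$
Z_{uv}=Z_{vu}=y(uv)-\frac13\quad\text{for every arc }uv,
\qquad
Z_{vv}=\frac23\quad\text{for every vertex }v.
$$
This matrix is admissible. For a transitive triple, $Z(u,v,w)\ge0$ is the covering constraint. For distinct $u$ and $v$ we have $Z(u,u,v)=2/3+2Z_{uv}\ge0$, because $y\ge0$. Finally, $Z(u,u,u)=2$. Proposition~\ref{prop:copositive} gives
\begin{equation}\label{eq:bound}
0\le\mathbf 1^{\mathsf T}Z\mathbf 1
=2\left(\nu^\ast(T)-\frac{n(n-1)}6\right)+\frac{2n}3
=2\left(\nu^\ast(T)-\frac{n(n-3)}6\right).
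\end{equation}
This is the required inequality. By Lemma~\ref{lem:construction}, it is an equality for cyclic blow-ups with equal parts.

Conversely, assume that equality holds in~\eqref{eq:bound}. By Proposition~\ref{prop:copositive}, the uniform probability vector minimizes the form, so $Z\mathbf 1=0$ by Lemma~\ref{lem:rows}. Since the diagonal is positive, every vertex is incident with a negative arc. Thus Lemma~\ref{lem:vanishing} applies to the uniform vector, and we refer to its conclusions as (ii)--(iv).

Let $ab$ be a negative arc. By (ii), $Z(a,b,a)=0$, so $Z_{ab}=-1/3$. Hence $F$ takes the value $1/3$ on negative arcs and $0$ on all other arcs. It follows that
\begin{equation}\label{eq:consecutive}
\text{if $pq$ and $qr$ are negative arcs, then $r\to p$.}
\end{equation}
Indeed, otherwise $\{p,q,r\}$ is transitive and $F(p,q,r)\ge1/3$, contrary to (iii).

For a vertex $a$, put $K(a)=\{p:Z_{pa}>0\}$, so that $a\in K(a)$. Again let $ab$ be negative, and let $p\notin C(ab)$. We claim that one of $Z_{pa},Z_{pb}$ is $2/3$ and the other is $-1/3$. This is clear for $p\in\{a,b\}$. Otherwise $\{a,b,p\}$ is transitive, and the three terms of $F(a,b,p)=0$ lie in $\{0,\pm1/3\}$. The term $F_{ab}$ is non-zero, so exactly one other term is non-zero. Thus exactly one of $Z_{pa},Z_{pb}$ is $-1/3$, and $Z(a,b,p)=0$ shows that the other is $2/3$. This proves the claim. By (ii), no vertex of $C(ab)$ lies in $K(a)\cup K(b)$. Therefore
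\begin{equation}\label{eq:classes}
V\setminus C(ab)\text{ is the disjoint union of }K(a)\text{ and }K(b).
\end{equation}

Next we show that $K(a)\to K(b)$ and that all these arcs are negative. Let $p\in K(b)$. By the claim, the arc between $a$ and $p$ is negative. If it were $pa$, then~\eqref{eq:consecutive} would give $b\to p$, so $p\in C(ab)$, contrary to~\eqref{eq:classes}. Hence $ap$ is a negative arc. Now let $q\in K(a)$. Applying the claim and~\eqref{eq:classes} to $ap$, we find that $q\notin C(ap)$ and that the arc between $q$ and $p$ is negative. If it were $pq$, then~\eqref{eq:consecutive} would give $q\to a$, so $q\in C(ap)$. Hence $qp$ is a negative arc, as required.

Fix a vertex $u$. By (iv), it has equally many negative in-arcs and negative out-arcs, so there are negative arcs $wu$ and $uv$. We have shown that $K(w)\to K(u)\to K(v)$ by negative arcs. Then~\eqref{eq:consecutive} gives $K(v)\to K(w)$, and in particular the three sets are disjoint. No vertex lies in both $C(wu)$ and $C(uv)$, since the first set consists of out-neighbours of $u$ and the second of in-neighbours. By~\eqref{eq:classes}, the three sets cover $V$. Thus $T$ is a cyclic blow-up.

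Finally, $(F\mathbf 1)_u=0$ gives $|K(v)|=|K(w)|$, and $(Z\mathbf 1)_u=0$ gives $2|K(u)|=|K(v)|+|K(w)|$. So the parts have equal size.
\end{proof}

An optimal fractional packing may put large weight on individual triples, and we cannot round it directly. We spread the weight by applying Theorem~\ref{thm:fractional} to a random subtournament. This corresponds to the random colour classes in~\cite{bww}. Averaging over subsets of a fixed size was used for fractional packings in~\cite{keevash,kabiya}.

\begin{lemma}\label{lem:spread}
Let $T$ be a tournament on $n$ vertices, and let $3\le m\le n$ be an integer. Then $T$ has a fractional packing $\omega$ with
$$
\sum_t\omega(t)\ge\frac{n(n-1)}6\left(1-\frac2{m-1}\right)
\qquad\text{and}\qquad
\max_t\omega(t)\le\frac{m-2}{n-2}.
$$
\end{lemma}

\begin{proof}
For every $m$-element set $S\subseteq V$, choose an optimal fractional packing $\omega_S$ of $T[S]$ and extend it by zero. Put
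$$
\omega=\binom{n-2}{m-2}^{-1}\sum_S\omega_S .
$$
Each arc lies in $\binom{n-2}{m-2}$ of the subtournaments, so $\omega$ is a fractional packing. Each triple $t$ lies in $\binom{n-3}{m-3}$ of them, and $\omega_S(t)\le1$. Hence $\omega(t)\le(m-2)/(n-2)$. By Theorem~\ref{thm:fractional}, the weight of $\omega$ is at least
$$
\binom{n-2}{m-2}^{-1}\binom nm\frac{m(m-3)}6=\frac{n(n-1)}6\cdot\frac{m-3}{m-1}.
\qedhere
$$
\end{proof}

A fractional packing with small weights can be rounded with little loss.

\begin{lemma}\label{lem:rounding}
There are absolute constants $C_1$ and $n_1$ such that the following holds for $n\ge n_1$ and $\sqrt n\le d\le n$. Let $T$ be a tournament on $n$ vertices, and let $\omega$ be a fractional packing of weight $W\ge1$ with $\omega(t)\le1/d$ for every $t$. Then
$$
\nu(T)\ge\bigl(1-C_1d^{-1/3}\log^4n\bigr)W .
$$
\end{lemma}

\begin{proof}
Keep each transitive triple $t$ independently with probability $d\,\omega(t)$. Let $H$ be the $3$-uniform hypergraph whose vertices are the arcs of $T$ and whose edges are the arc sets of the kept triples. Two distinct triples share at most one arc, so $H$ is linear. A matching of $H$ is a family of arc-disjoint transitive triples.

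Put $\varepsilon=3\sqrt{(\log n)/d}$. If $n_1$ is large, then $\varepsilon\le1$. Every vertex of $H$ has expected degree at most $d$, and the expected number of edges is $dW\ge d$. By Lemma~\ref{lem:chernoff}, the probability that some degree exceeds $(1+\varepsilon)d$, or that $H$ has fewer than $(1-\varepsilon)dW$ edges, is at most
$$
\binom n2n^{-3}+n^{-9/2}<1 .
$$
Fix an outcome in which neither event occurs.

Set $\eta=d^{-1/3}\log^4n$ and $\Delta=(1+\varepsilon)d$. Then $\varepsilon\le3\eta$, and $\Delta_0\le\Delta\le2d\le n^2$ for large $n_1$. Theorem~\ref{thm:molloy} partitions the edges of $H$ into at most
$$
\Delta+c\Delta^{2/3}\log^4\Delta\le d\,(1+\varepsilon+32c\eta)
$$
matchings. The largest of them has size at least
$$
\frac{(1-\varepsilon)W}{1+\varepsilon+32c\eta}
\ge(1-2\varepsilon-32c\eta)W
\ge\bigl(1-(6+32c)\eta\bigr)W .
$$
So we may take $C_1=6+32c$.
\end{proof}

\section{Proof of the main theorem}\label{sec:mainproof}

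It remains to choose $m$ so that the losses in Lemmas~\ref{lem:spread} and~\ref{lem:rounding} have the same order.

\medskip
\noindent\textbf{Theorem~\ref{thm:main}.} \emph{There are absolute constants $C$ and $K$ such that every tournament $T$ on $n\ge K$ vertices satisfies $\nu(T)\ge n^2/6-Cn^{7/4}\log^3n$.}

\begin{proof}
Put
$$
\theta=n^{-1/4}\log^3n,\qquad m=\lceil1/\theta\rceil,\qquad d=\frac{n-2}{m-2}.
$$
Choose $K\ge n_1$ so large that, for all $n\ge K$, we have $4\le m\le n$, $\theta n\ge2\sqrt n$ and $(4+2C_1)\theta\le1/2$. Since $m\le2/\theta$,
$$
n\ge d\ge\frac nm\ge\frac{\theta n}2=\frac12n^{3/4}\log^3n\ge\sqrt n .
$$
In particular, $d^{-1/3}\log^4n\le2\theta$. Also $2/(m-1)\le4/m\le4\theta$.

Lemma~\ref{lem:spread} provides a fractional packing in which every triple has weight at most $1/d$, and whose total weight is
$$
W\ge(1-4\theta)\frac{n(n-1)}6\ge1 .
$$
Applying Lemma~\ref{lem:rounding} to this packing, we obtain
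$$
\nu(T)\ge(1-2C_1\theta)(1-4\theta)\frac{n(n-1)}6
\ge\frac{n^2}6-\frac n6-\frac{4+2C_1}6\,\theta n^2 .
$$
As $n\le\theta n^2=n^{7/4}\log^3n$, the theorem holds with $C=(5+2C_1)/6$.
\end{proof}

\section*{Use of AI-assisted tools}

This paper was written by an AI model. None of the proofs depends on a computer calculation.

\end{document}
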